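# Cooperative Downlink with Limited Feedback in Large Wireless Networks: A Logarithmic Capacity Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint transmission from all base stations can eliminate intercell interference, provided that the transmitters know the channel. In an isolated cell, a feedback rate proportional to $\log \mathrm{SNR}$ supplies enough of this knowledge. In a large network, the best known schemes deliver a rate that is only logarithmic in the number of feedback bits, and it has been open whether better quantizers or codes can do more. We show that they cannot. We consider a planar network with path loss exponent $\alpha>2$, Rayleigh fading with coherence length $T$, and fully cooperating transmitters. The receivers know the channel perfectly and report $B$ bits per user per block. As the network grows, the capacity per user is at most $(\alpha/2-1)\log(B+T)$ plus a constant, at every transmit power $P$. For $T\le 1+B$, which includes fast fading, we determine it to within a constant gap as
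$$\min\{\log(1+P),\ (\alpha/2-1)\log(1+B)\}.$$
Thus the feedback needed to approach the perfect-knowledge capacity is polynomial in the SNR, and feedback proportional to $\log P$ yields only $(\alpha/2-1)\log\log P$.

## I. Introduction

A set of base stations that share their data forms one large antenna array. With perfect channel state information at the transmitter (CSIT), this array can serve as many users as it has antennas, each at a rate of about $\log P$. In frequency division systems the CSIT must be reported over the uplink, so the value of cooperation depends on how much downlink rate a feedback bit can buy. For zero-forcing in a single cell with $M$ antennas the answer is favorable, since $(M-1)\log_2P$ bits per user recover the full multiplexing gain [1].

This paper asks the same question for a network with no natural boundary, in which every receiver hears an unlimited number of ever weaker antennas. We place no restriction on the quantizer or on the code. Scheduling, power control, rate splitting, dirty paper coding and interference alignment are all allowed. The receivers are given perfect channel knowledge, so that any limitation we find is due to the feedback link.

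### A. Related Work

Kountouris and Andrews [2] studied zero-forcing with quantized CSIT in a Poisson field of uncoordinated interferers. They showed that a fixed codebook leaves self-interference that grows with the power and caps the rate. They also found that the required feedback is set by the target signal-to-interference-plus-noise ratio (SINR) rather than by $P$. Their results concern one precoder and an approximate quantizer model. We ask whether such a cap holds for all codes, and our converse resembles their rule in measuring channel knowledge against the interference level instead of the noise.

The closest work is that of Bergel, Perets and Shamai [3] on cooperating cellular networks. For an infinite network, they give an achievable downlink rate that is logarithmic in the feedback rate. When the feedback grows like $\log P$, their rate grows at least like $(\alpha/2-1)\log\log P$. These are lower bounds, and they leave open whether the slow growth belongs to the scheme or to the channel. Distance-dependent allocation of CSIT is also studied in [4].

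The available converses address other regimes. In [5] the number of users grows while the array stays fixed. Davoodi and Jafar [6] bound the degrees of freedom of a fixed network under imperfect CSIT. Their argument loses a term of order $\log\log P$ per user and charges each user's CSIT at its full rate, so it yields neither a power-independent bound nor one logarithmic in $B$. Saturation with power is proved in [7] for pilot-based reception and for inputs from a scale family, and in [8], [9] for noncooperating cells with identically distributed codebooks. There the ceiling arises because the *receivers* do not know the channel, a mechanism that is absent here.

### B. Main Contributions

First, we prove an upper bound on the capacity per user that holds for every quantizer and every code (Theorem 1). It does not depend on $P$ in the large-network limit. The proof carries a matrix-valued *interference floor* from one part of the network to the next. It uses conditionally independent copies, a device due to Zhang and Yeung [10], and its central lemma is an entropic relative of the collision argument in [6] and of exceptional-set estimates for projections [11].

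Second, we match the bound to within a constant for $T\le 1+B$ on lattice and Poisson layouts (Theorem 2). The logarithmic achievable scaling is due to [3], and our scheme combines standard components [12], [13].

Finally, we derive the consequences for feedback design. The doubly logarithmic growth found in [3] is optimal, including its coefficient. Without data sharing among transmitters, the logarithmic law persists to within a factor of two. For $T\gg B$ we prove the ceiling, but our bounds on its height differ by $(\alpha/2-1)\log\frac{B+T}{1+B}$ plus a constant.

## II. System Model and Preliminaries

There are $N$ transmit antennas at points $p_1,\dots,p_N$ of the plane and $N$ single-antenna receivers at $p'_1,\dots,p'_N$. A multi-antenna base station is a repeated point. The mean gain from antenna $i$ to receiver $j$ is $g_{ji}=|p_i-p'_j|^{-\alpha}$, with $\alpha>2$. We write $G_j=\mathrm{diag}(g_{j1},\dots,g_{jN})$ and $\gamma_j=\operatorname{tr}G_j$.

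A codeword spans $n$ blocks of $T$ symbols, and we put $L=nT$. In block $b$, receiver $j$ observes the row vector
$$y_j(b)=h_j(b)X(b)+z_j(b)\in\mathbb C^{1\times T},$$
where $X(b)\in\mathbb C^{N\times T}$ is the input. The channels $h_j(b)\sim\mathcal{CN}(0,G_j)$ and the noises $z_j(b)\sim\mathcal{CN}(0,I_T)$ are all independent. The sequences over all blocks are denoted by $Y_j,H_j,X$, and $H=(H_1,\dots,H_N)$. The power constraint is $\sum_b\mathbb E\|X(b)\|_F^2\le LNP$.

### A. Network Layout

A layout is *$\Gamma$-regular* if all nodes lie in a square of area $\Gamma N$, if $|p_j-p'_j|\le\Gamma$ for every $j$, and if
$$\sum_{i,j}\log(1+\rho^\alpha g_{ji})\le\Gamma N\rho^2\qquad\text{for all }\rho\ge1. \tag{1}$$
Taking $\rho=1$ gives
$$\sum_j\log(1+\gamma_j)\le\Gamma N. \tag{2}$$
Throughout, $c$ is a positive constant that depends only on $\alpha$ and $\Gamma$ and may change from line to line. Logarithms are natural.

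**Lemma 1.** *Let the base stations form a homogeneous Poisson process. Give each one $M$ antennas and $M$ users at a fixed distance in independent uniform directions. There is a deterministic $\Gamma$ such that, almost surely, the stations in every sufficiently large centered square, with their users, form a $\Gamma$-regular layout. The same holds for a periodic layout in which no receiver coincides with a transmitter.*

*Proof:* See Appendix A.

### B. Finite Rate Feedback Model

The messages $W=(W_1,\dots,W_N)$ are independent and uniform. The CSIT is any random variable $Q$ such that $(Q,H)$ is independent of the messages and noises, and
$$I(Q;H)\le nNB. \tag{3}$$
The input $X$ is a function of $(W,Q)$, and receiver $j$ decodes $W_j$ from $(Y_j,H,Q)$. We measure $B$ in nats, which affects only constants.

The usual model, in which each user reports one of $e^B$ codewords per block, satisfies (3). So do variable-length feedback, unequal budgets, and even a noncausal quantizer that sees all channels at once. Common randomness may be included in $Q$. Feedback of the received signals is not covered.

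### C. Performance Metrics

The *capacity per user* $C$ is the supremum of $\frac1N\sum_jR_j$ over rates $R_j=H(W_j)/L$ achievable with vanishing error probability as $n\to\infty$. For a sequence of $\Gamma$-regular layouts, $C_\infty$ denotes the limit superior of $C$ as $N\to\infty$, with $P$, $B$ and $T$ fixed.

We use two standard inequalities. For probability measures $\mu,\nu$, the Donsker–Varadhan inequality is
$$\mathbb E_\mu f\le D(\mu\|\nu)+\log\mathbb E_\nu e^{f}. \tag{4}$$
For any reference law $\nu_F$ depending only on $F$,
$$I(W;V|F)\le\mathbb E\,D(P_{V|W,F}\|\nu_F). \tag{5}$$

## III. Capacity Analysis

In this section we bound the capacity from both sides and state the two lemmas behind the converse.

### A. Capacity Upper Bound

**Theorem 1.** *For every $\Gamma$-regular layout and all $P>0$, $B\ge0$, $T\ge1$,*
$$C\le\min\left\{\log(1+P),\ \Big(\frac\alpha2-1\Big)\log(B+T)+c\,\frac{(B+T)\log(2+NTP)}{N}\right\}+c.$$

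*Proof:* See Appendix B.

The term containing $N$ cannot be dropped, because a finite network can always serve one user at a rate of about $\log P$. It stays bounded as long as $\log(2+NTP)\le N/(B+T)$.

### B. The Interference Floor

Set
$$s=1+\lfloor B/T\rfloor,\qquad m=sT,\qquad \ell=\sqrt m,$$
so that $\max(B,T)\le m\le B+T$. Partition the plane into square boxes of side $\ell$. For a box $\Lambda$ with center $z$, let $\Omega_\Lambda$ be the diagonal matrix with entries $\omega_i=(2\ell+|p_i-z|)^{-\alpha}$. Call antenna $i$ *near* if $|p_i-z|\le2\ell$, and *far* otherwise. For a receiver $j$ in $\Lambda$ and an adjacent box $\Lambda'$, the triangle inequality gives
$$\Omega_\Lambda\preceq I,\qquad \Omega_\Lambda\preceq G_j,\qquad \Omega_{\Lambda'}\preceq2^\alpha\Omega_\Lambda, \tag{6}$$
$$\omega_i\ge(4\ell)^{-\alpha}\ \text{ for near }i,\qquad g_{ji}\le4^\alpha\omega_i\ \text{ for far }i. \tag{7}$$
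For an $N\times T$ matrix $E$, write $\langle E\rangle_\Lambda=I_T+E^*\Omega_\Lambda E$.

Fix a code. Side information $F$ is *admissible* if it contains $Q$ and is generated from $(W,Q)$ and fresh independent randomness. Then $H$ is independent of $(W,F)$ given $Q$. Define
$$\mathcal I_j(F)=I(X;Y_j|H_j,F),\qquad B_j=I(H_j;Q)/n.$$
The $H_j$ are independent, so (3) gives $\sum_jB_j\le NB$.

We say that $F$ *provides the floor $\Theta$ for $\Lambda$* if it determines matrices $\hat X(b)$ and $\Theta(b)$ such that, almost surely,
$$\langle X(b)-\hat X(b)\rangle_\Lambda\preceq\Theta(b)\qquad\text{for all }b.$$
The *height* of the floor is $\Phi(\Theta)=\sum_b\mathbb E\log\det\Theta(b)$. It is nonnegative, and all floors below have finite height.

**Lemma 2.** *Let an admissible $F$ provide the floor $\Theta$ for $\Lambda$. There is an admissible $F^+$ containing $F$ such that $I(W;F^+|F)\le mL$ and, for every receiver $j$ in $\Lambda$,*
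$$\mathcal I_j(F^+)\le\Phi(\Theta)+L\Big[\Big(\frac\alpha2-1\Big)\log m+\log(1+\gamma_j)+\frac{B_j}m+c\Big].$$

*Proof:* See Appendix C.

**Lemma 3.** *Let an admissible $F$ provide the floor $\Theta$ for $\Lambda$, and let $j$ be a receiver in $\Lambda$. There are numbers $\delta,\iota\ge0$, and an admissible $F'$ that contains $F$ and provides a floor $\Theta'$ for $\Lambda$, such that*
$$\mathcal I_j(F)\ge\Phi(\Theta)-\delta+\iota-L(B_j/m+4), \tag{8}$$
$$\Phi(\Theta')\le\Phi(\Theta)-\delta+L\log4, \tag{9}$$
$$I(W;F'|F)\le\iota+3m\delta+cmL. \tag{10}$$

*Proof:* See Appendix D.

Lemma 2 limits what a receiver can gain above the floor. Lemma 3 says that the levels below the floor are filled with interference, unless the floor can be lowered at a cost proportional to the drop. Moving to the next box raises the floor by only a constant. Hence the total drop over the network is bounded by these rises plus the initial height, and the initial height is the only place where $P$ enters.

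### C. Achievable Rate

**Theorem 2.** *For every $\Gamma$-regular layout and all $P>0$, $B\ge0$, $T\ge1$,*
$$C\ge\min\Big\{\log(1+P),\ \Big(\frac\alpha2-1\Big)\log(1+B)\Big\}-c.$$
*This rate is achieved under a per-antenna power constraint, with each receiver applying a scalar quantizer to its own current channel.*

*Proof:* See Appendix E.

**Remark 1.** The quantizer uses the same step for every channel coefficient. A typical user therefore describes its nearest antennas finely, describes about $B$ antennas in all, and rounds the rest to zero. The remaining error has power of order $B^{1-\alpha/2}$.

## IV. Effect of Limited Feedback

We now translate the two theorems into design rules. The three corollaries follow by letting $N\to\infty$ in them.

### A. Performance Ceiling

**Corollary 1.** *For all $B$ and $T$, $\sup_PC_\infty\le(\alpha/2-1)\log(B+T)+c$. If $T\le1+B$, then*
$$\Big|C_\infty-\min\Big\{\log(1+P),\ \Big(\frac\alpha2-1\Big)\log(1+B)\Big\}\Big|\le c.$$

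The saturation that [2] observed for zero-forcing is thus a property of the channel, and it survives full cooperation. For $T\le 1+B$, power beyond about $(1+B)^{\alpha/2-1}$ improves the rate by at most a constant.

### B. Feedback Rate Scaling

With unlimited feedback, the capacity per user is $\log(1+P)$ to within a constant.

**Corollary 2.** *For any $\tau\ge0$, achieving $C_\infty\ge\log(1+P)-\tau$ requires*
$$B+T\ge\big(e^{-\tau-c}P\big)^{2/(\alpha-2)}.$$
*Conversely, $B=P^{2/(\alpha-2)}$ achieves $C_\infty\ge\log(1+P)-c$.*

For $\alpha=4$ and fixed $T$, the number of feedback bits must therefore be proportional to the SNR itself. The rule of [1] asks only for proportionality to the SNR in decibels. Feedback of the latter order is what a fixed share of an uplink with rate $\log P$ can carry, and it gives the following.

**Corollary 3.** *Fix $\eta>0$ and $T$, and let $B=\eta T\log P$. For all sufficiently large $P$,*
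$$\Big|C_\infty-\Big(\frac\alpha2-1\Big)\log(\eta T\log P)\Big|\le c.$$
*In particular, $C_\infty/\log\log P\to\alpha/2-1$.*

### C. Networks without Data Sharing

Suppose that antenna $i$ knows only $W_i$ and $Q$, as in an ad hoc network. Theorem 1 still applies, so it bounds every form of interference alignment based on channel feedback.

**Proposition 1.** *Without data sharing, the capacity per user of a $\Gamma$-regular layout is at least*
$$\frac12\min\Big\{\log(1+P),\ \Big(\frac\alpha2-1\Big)\log(1+B)\Big\}-c.$$

*Proof:* See Appendix F.

For $T\le1+B$, data sharing therefore improves the large-network capacity by at most a factor of two, up to an additive constant.

## V. Conclusions

We have shown that finite rate channel feedback imposes a power-independent ceiling on a large cooperative downlink, even when the receivers know the channel perfectly. When $T\le1+B$, the ceiling is $(\alpha/2-1)\log(1+B)$ to within a constant. In that range, no quantizer or code improves on scalar quantization with successive precoding by more than a constant per user.

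Three questions remain open. We do not know whether the term $T$ in Theorem 1 can be removed, whether the factor $1/2$ in Proposition 1 is necessary, or how the law changes when users may also feed back their received signals.

## Appendix

### A. Proof of Lemma 1

The conditions on the area and on $|p_j-p'_j|$ are immediate, since $N$ is asymptotically proportional to the area. Tile the plane with unit cells, and let $u_k$ and $v_k$ count the antennas and receivers in cell $k$. Write $d_{ji}=|p_i-p'_j|$. By the ergodic theorem, or by periodicity, there is a deterministic $c'$ such that for all large squares
$$\sum_k(u_k^2+v_k^2)\le c'N,\qquad\sum_{i,j}\log^+(1/d_{ji})\le c'N,$$
because both sums have a finite mean per cell.

For $t\ge1$, the Cauchy–Schwarz inequality bounds the number of pairs with $d_{ji}\le t$ by $(2t+3)^2c'N\le25c'Nt^2$. Also,
$$\log\big(1+(\rho/d)^\alpha\big)\le\alpha\log^+\frac1d+\alpha\int_{\max(d,1)}^\infty\min\{1,(\rho/t)^\alpha\}\frac{dt}t .$$
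Summing over pairs bounds the left side of (1) by $\alpha c'N+25\alpha c'N\rho^2\big(\frac12+\frac1{\alpha-2}\big)$. ∎

### B. Proof of Theorem 1

By Fano's inequality, $H(W_j|Y_j,H,Q)\le L\epsilon$ for all $j$, where $\epsilon\to0$ as $n\to\infty$. Given $(H_j,Q)$, the other users' channels are independent of $(W,Y_j)$. Hence
$$H(W_j|Y_j,H_j,Q)\le L\epsilon. \tag{11}$$

*The power-limited bound.* Let $\mathbf H$ be the $N\times N$ channel matrix of a block, and let $\Sigma=\mathbb E[X(b)X(b)^*|H,Q]/T$. Even if all receivers cooperate, the block contributes at most $T\,\mathbb E\log\det(I+\mathbf H\Sigma\mathbf H^*)$. Moreover,
$$\det(I+\mathbf H\Sigma\mathbf H^*)\le\det(I+\Sigma)\det\big((I+\Sigma)^{-1}+\mathbf H^*\mathbf H\big)\le\det(I+\Sigma)\det(I+\mathbf H\mathbf H^*).$$
Hadamard's and Jensen's inequalities, together with (2), give $C\le\log(1+P)+\Gamma$.

*The order of the steps.* Cover the network by a square array of at most $2\Gamma N/m+2$ boxes. Visit them row by row in alternating directions, so that consecutive boxes are adjacent. Split the receivers of each box into the fewest possible groups of size at most $m$. There is one step for each group and one for each empty box. The number of steps is at most $cN/m+2$.

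*The initial floor.* Let $k(b)=\lceil\log(1+\|X(b)\|_F^2)\rceil$ and $F_0=(Q,k(1),\dots,k(n))$. By (6), $F_0$ provides the floor $\Theta_0(b)=e^{k(b)}I_T$ for the first box, with $\hat X=0$. A nonnegative integer variable $k$ has entropy at most $(\mathbb Ek+1)\log2$. The power constraint and Jensen's inequality therefore give
$$I(W;F_0|Q)\le cL\log(2+NTP),\qquad\Phi(\Theta_0)\le cL\log(2+NTP). \tag{12}$$

*One step.* Suppose that $F$ provides the floor $\Theta$ for the current box, and let $J$ be the current group. Take $F^+$ from Lemma 2 and put $F^\circ=(F^+,W_J)$, where $W_J=(W_j)_{j\in J}$. This is admissible and provides the same floor.

Let $W_{<j}$ denote the messages of the earlier members of $J$. Since $H_j$ is independent of $W$ given $F^+$, (11) yields
$$\begin{aligned}H(W_j|F^+,W_{<j})&\le I(W_j;Y_j|H_j,F^+,W_{<j})+L\epsilon\\&\le h(Y_j|H_j,F^+)-h(Y_j|H_j,F^\circ)+L\epsilon\\&=\mathcal I_j(F^+)-\mathcal I_j(F^\circ)+L\epsilon.\end{aligned} \tag{13}$$

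Apply Lemma 3 to $F^\circ$ and to the member of $J$ that minimizes $\mathcal I_j(F^\circ)+LB_j/m$. This gives $F',\Theta',\delta,\iota$. By the choice of the minimizer, (8) holds for $F^\circ$ and for *every* $j\in J$. Summing (13) and using Lemma 2, we obtain
$$H(W_J|F^+)\le|J|(\delta-\iota)+L\sum_{j\in J}\beta_j,$$
where
$$\beta_j=\Big(\frac\alpha2-1\Big)\log m+\log(1+\gamma_j)+\frac{2B_j}m+c+\epsilon.$$
Add $I(W;F^+|F)\le mL$ and the bound (10) on $I(W;F'|F^\circ)$. Since $1\le|J|\le m$ and $\delta,\iota\ge0$,
$$I(W;F'|F)\le4m\delta+cmL+L\sum_{j\in J}\beta_j .$$

By (6), $F'$ provides the floor $\Theta^{\rm next}=2^\alpha\Theta'$ for the box of the next step. By (9), $\delta\le\Phi(\Theta)-\Phi(\Theta^{\rm next})+cL$. Hence
$$I(W;F'|F)\le4m\big[\Phi(\Theta)-\Phi(\Theta^{\rm next})\big]+cmL+L\sum_{j\in J}\beta_j. \tag{14}$$
For an empty box, take $F'=F$ and $\Theta^{\rm next}=2^\alpha\Theta$. Then (14) holds with $J=\emptyset$.

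*Summation.* The final side information contains every message, and $W$ is independent of $Q$. The chain rule therefore expresses $H(W)$ as $I(W;F_0|Q)$ plus the left sides of (14). The heights telescope, and the last one is nonnegative. With (12), this gives
$$\sum_jR_j\le cm\log(2+NTP)+cN+\sum_j\beta_j .$$
Now use (2), $\sum_jB_j\le NB\le Nm$ and $m\le B+T$, and let $n\to\infty$. ∎

### C. Proof of Lemma 2

We drop the block index where possible, and write $\Omega=\Omega_\Lambda$ and $c_0=4^\alpha$. Let
$$U=\Omega^{1/2}(X-\hat X)\Theta^{-1/2},$$
so that $U^*U\preceq I_T$ and $\|U\|_F^2\le T$. Form $F^+$ by adding $\hat U=U+V$ to $F$ for every block, where $V$ has fresh i.i.d. $\mathcal{CN}(0,1/m)$ entries. Taking the law of $V$ as the reference in (5) gives
$$I(W;F^+|F)\le\sum_bm\,\mathbb E\|U\|_F^2\le mL.$$

Let $\tilde h=h_j\Omega^{-1/2}$, and let $\tilde h_f$ be its far part. By (7), the entries of $\tilde h_f$ are independent with variances at most $c_0$. Feedback can make $\tilde h_f$ look large in some directions, and we first bound this effect.

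Given $Q=q$, let $\Pi_f$ project onto the eigenvectors of $\mathbb E[\tilde h_f^*\tilde h_f|q]$ whose eigenvalues exceed $4c_0$. Let $k$ be its rank and put $\sigma=\mathbb E[\|\tilde h_f\Pi_f\|^2|q]$, so that $\sigma\ge4c_0k$. Let $D_q$ be the divergence of the conditional law of $h_j(b)$ from its prior. Under the prior, $\mathbb E\exp(\|\tilde h_f\Pi_f\|^2/2c_0)\le2^k$. By (4),
$$\frac\sigma{2c_0}\le D_q+k\log2\le D_q+\frac\sigma{4c_0},$$
and hence $\sigma\le4c_0D_q$.

Let $\Pi$ act as the identity on the near coordinates and as $\Pi_f$ on the far ones. By (7),
$$\mathbb E\|\tilde h\Pi\|^2\le(4\ell)^\alpha\gamma_j+4c_0\,I(h_j(b);Q).$$

Now consider the identity
$$(y_j-h_j\hat X)\Theta^{-1/2}-\tilde h\Pi\hat U=\tilde h(I-\Pi)U-\tilde h\Pi V+z_j\Theta^{-1/2}.$$
Everything on the left except $y_j$ is determined by $(H_j,F^+)$. The three terms on the right are uncorrelated, and we bound their second moments in turn.

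- The first is at most $4c_0T$, because $U$ and $\tilde h$ are independent given $Q$.
- The second equals $(T/m)\,\mathbb E\|\tilde h\Pi\|^2$.
- The third is at most $T$, because $\Theta\succeq I$.

The Gaussian bound on entropy gives
$$h(y_j(b)|H_j,F^+)\le\mathbb E\log\det\Theta(b)+T\log(\pi e\,v(b)),$$
where
$$v(b)=1+4c_0+c_0m^{\alpha/2-1}\gamma_j+4c_0\,I(h_j(b);Q)/m .$$
The blocks are independent, so $\sum_bI(h_j(b);Q)\le nB_j$. The average of $v(b)$ is therefore at most $5c_0m^{\alpha/2-1}(1+\gamma_j)(1+B_j/m)$. Sum over blocks, apply Jensen's inequality, and subtract the noise entropy $L\log\pi e$. ∎

### D. Proof of Lemma 3

*Step 1: copies of the input.* On an auxiliary probability space, draw $X^0,\dots,X^s$ conditionally independently given $(Y_j,H_j,F)$, each from the conditional law of $X$. Each $(X^a,Y_j,H_j,F)$ then has the law of $(X,Y_j,H_j,F)$. In particular, $I(X^a;H_j|F)=0$, and $Y_j-H_jX^a$ is standard Gaussian.

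Write $X^{<a}=(X^0,\dots,X^{a-1})$. By data processing,
$$I(X^a;X^{<a}|F)+I(X^a;H_j|X^{<a},F)\le I(X^a;Y_j,H_j|F)=\mathcal I_j(F).$$
Summing over $a=1,\dots,s$ gives
$$\sum_{a=1}^sI(X^a;X^{<a}|F)+I(X^0,\dots,X^s;H_j|F)\le s\,\mathcal I_j(F). \tag{15}$$

Let $D(b)$ be the $N\times sT$ matrix with blocks $X^a(b)-X^0(b)$, for $a=1,\dots,s$. Each block of $h_j(b)D(b)$ is a difference of two standard Gaussian vectors, so $\mathbb E\|h_j(b)D(b)\|^2\le4sT$. On the other hand, for a fixed matrix $D$ and $h\sim\mathcal{CN}(0,G_j)$,
$$\mathbb Ee^{-\|hD\|^2}=\det(I+D^*G_jD)^{-1}.$$
Apply (4) with $f=-\sum_b\|h_j(b)D(b)\|^2$, comparing the law of $H_j$ given $(X^0,\dots,X^s,F)$ with its prior. Since $I(H_j;F)=nB_j$, we obtain
$$\sum_b\mathbb E\log\det\big(I+D(b)^*G_jD(b)\big)\le I(X^0,\dots,X^s;H_j|F)+nB_j+4sL. \tag{16}$$

Apply block Gram–Schmidt to the matrix formed by stacking $G_j^{1/2}D(b)$ on top of $I_{sT}$. This factors the determinant as $\prod_a\det S_a(b)$, where the $T\times T$ Schur complements satisfy
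$$S_a(b)\succeq I_T+\big(X^a(b)-M_a(b)\big)^*G_j\big(X^a(b)-M_a(b)\big). \tag{17}$$
Here $M_a(b)$ is a matrix whose columns lie in the span of the columns of $X^0(b),\dots,X^{a-1}(b)$.

Combine (15) and (16), divide by $s$, and note that $n/s=L/m$. Some $a\in\{1,\dots,s\}$ then satisfies
$$I(X^a;X^{<a}|F)+\sum_b\mathbb E\log\det S_a(b)\le\mathcal I_j(F)+L(B_j/m+4). \tag{18}$$

*Step 2: the residual.* Return to the original space. Using fresh randomness, generate $\Xi$ from $(X,F)$ according to the conditional law of $X^{<a}$ given $(X^a,F)$. Then $(F,\Xi)$ is admissible, and $(\Xi,X,F)$ has the law of $(X^{<a},X^a,F)$. Set
$$\iota=I(W;\Xi|F)=I(X^a;X^{<a}|F).$$

In each block, let $\mathcal V$ be the span of the columns of $\hat X$ and of the $a$ matrices in $\Xi$. Its dimension is $k\le(s+1)T\le2m$. Choose an $N\times k$ basis $A$ of $\mathcal V$ with $A^*\Omega_\Lambda A=I_k$, and decompose
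$$X-\hat X=AK+X^\perp,\qquad A^*\Omega_\Lambda X^\perp=0.$$
Put $\Theta^\circ=\langle X^\perp\rangle_\Lambda$. By orthogonality,
$$\Theta^\circ+K^*K=\langle X-\hat X\rangle_\Lambda\preceq\Theta. \tag{19}$$
Likewise, $\Theta^\circ\preceq\langle X-M\rangle_\Lambda$ for every $M$ with columns in $\mathcal V$.

Define $\delta=\Phi(\Theta)-\Phi(\Theta^\circ)$, which is nonnegative by (19). Since $\Omega_\Lambda\preceq G_j$, (17) shows that $S_a(b)$ dominates the counterpart of $\Theta^\circ(b)$ on the auxiliary space. Thus (18) implies (8).

*Step 3: the new floor.* We need two volume formulas, both obtained by a linear change of variables. For $S\succ0$ of size $T\times T$:

- the set of Hermitian matrices between $0$ and $S$ has volume proportional to $(\det S)^T$;
- the set $\{V\in\mathbb C^{k\times T}:V^*V\preceq S\}$ has volume proportional to $(\det S)^k$.

In each block, first reveal a matrix $\tilde\Theta$ drawn uniformly from the Hermitian matrices between $\Theta^\circ$ and $2\Theta^\circ$. By (19), it lies between $0$ and $2\Theta$. Using the uniform law on that larger set in (5), the information revealed about $W$ is at most
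$$T\sum_b\mathbb E\log\frac{\det(2\Theta)}{\det\Theta^\circ}=T\delta+TL\log2 .$$

Next reveal $\tilde K=K+V$, where $V$ is uniform on $\{V^*V\preceq\tilde\Theta\}$. By (19), $\tilde K^*\tilde K\preceq2\Theta+2\tilde\Theta\preceq6\Theta$. Using (5) again, the further information revealed is at most
$$\sum_b\mathbb E\Big[k\log\frac{\det(6\Theta)}{\det\tilde\Theta}\Big]\le2m(\delta+L\log6).$$

Let $F'=(F,\Xi,\tilde\Theta,\tilde K)$. Adding $\iota$ to these two bounds and using $T\le m$ gives (10).

Finally, $F'$ determines $\hat X'=\hat X+A\tilde K$, and
$$\langle X-\hat X'\rangle_\Lambda=\Theta^\circ+V^*V\preceq2\tilde\Theta .$$
So $F'$ provides the floor $\Theta'=2\tilde\Theta\preceq4\Theta^\circ$, which gives (9). ∎

### E. Proof of Theorem 2

*Quantizer.* Fix $\rho\ge1$ and put $\Delta=\rho^{-\alpha/2}$. Each receiver rounds the real and imaginary parts of its channel coefficients to the nearest multiple of $\Delta$.

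Rounding an $\mathcal N(0,v)$ variable to an integer $k$ gives $\mathbb E|k|\le\mathbb Ek^4\le48v^2$. Comparison with a geometric law shows that an integer variable with $\mathbb E|k|\le\mu$ has entropy at most an absolute constant times $\log(1+\sqrt\mu)$. By (1), the total entropy per block is therefore at most
$$c_1\sum_{i,j}\log(1+g_{ji}/\Delta^2)\le c_1\Gamma N\rho^2,$$
where $c_1$ is an absolute constant. Choose $\rho^2=B/(c_1\Gamma)$, so that (3) holds. If this value is below one, or if $P\le1$, the theorem is trivial for a large enough $c$.

Let $\tilde{\mathbf H}$ be the quantized matrix, with an independent dither added to each diagonal entry. The dither is uniform on a centered square of side $\Delta$ and is included in $Q$. Let $e_j$ be row $j$ of $\mathbf H-\tilde{\mathbf H}$. An off-diagonal error has mean square at most $\min(g_{ji},\Delta^2)$, and a diagonal error at most $2\Delta^2$. Since $\min(x,1)\le2\log(1+x)$, (1) gives
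$$\sum_j\mathbb E\|e_j\|^2\le2N\Delta^2(1+\Gamma\rho^2)\le cN\rho^{2-\alpha}. \tag{20}$$

*Determinant.* The diagonal entry $\tilde H_{jj}$ is independent of the other entries. Its density is the Gaussian density averaged over quantization cells, so it is at most $1/(\pi g_{jj})$. Among such densities, the uniform law on a disc minimizes the mean logarithmic distance to a point. Hence
$$\mathbb E\log|\tilde H_{jj}-w|^2\ge\log g_{jj}-1\qquad\text{for every }w\in\mathbb C.$$
Each leading principal minor equals the previous one times $\tilde H_{jj}-w$, for some $w$ independent of $\tilde H_{jj}$. By induction, $\tilde{\mathbf H}$ is almost surely invertible, and
$$\mathbb E\log|\det\tilde{\mathbf H}|^2\ge\sum_j(\log g_{jj}-1)\ge-cN. \tag{21}$$

*Precoder.* We use triangular precoding [12] with dithered modulo reduction [13]. Write $\tilde{\mathbf H}=\mathbf R\mathbf U$, where $\mathbf R=(r_{jk})$ is lower triangular and $\mathbf U$ is unitary. Let $P'=\min(P,\rho^{\alpha-2})$, and let $\mathcal A\subset\mathbb C$ be the centered square of area $6P'$.

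In each channel use, given code symbols $v_j\in\mathcal A$ and fresh shared dithers $d_j$ uniform on $\mathcal A$, set
$$u_j=\Big[v_j+d_j-\sum_{k<j}\frac{r_{jk}}{r_{jj}}u_k\Big]\bmod\mathcal A,\qquad x=\mathbf U^*u .$$
The $u_j$ are i.i.d. uniform and independent of the code symbols and channels. Thus $x$ has conditional covariance $P'I$ and meets the per-antenna constraint.

Receiver $j$ divides its output by $r_{jj}$, subtracts $d_j$, and reduces modulo $\mathcal A$. It obtains $v_j$ plus the noise $(e_jx+z_j)/r_{jj}$, modulo $\mathcal A$. This noise is independent of the code symbols and independent across blocks. Uniform inputs and the Gaussian bound on entropy therefore achieve
$$R_j\ge\log\frac{6P'}{\pi e}+\mathbb E\log|r_{jj}|^2-\mathbb E\log(1+P'\|e_j\|^2).$$
Sum over $j$ and use $\prod_j|r_{jj}|=|\det\tilde{\mathbf H}|$. Then (20), (21) and Jensen's inequality give $C\ge\log P'-c$, which proves the theorem. ∎

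### F. Proof of Proposition 1

We apply ergodic interference alignment [14], with $\rho$ and $P'$ as in Appendix E. Quantize only the cross links, and let $\hat{\mathbf H}(b)$ be the resulting matrix with zero diagonal. Its law is discrete and invariant under a change of sign.

In block $b$, if an earlier unmatched block $b'$ has $\hat{\mathbf H}(b')=-\hat{\mathbf H}(b)$, the two blocks are matched and every transmitter repeats its symbols from $b'$. Otherwise each transmitter sends fresh symbols from an i.i.d. $\mathcal{CN}(0,P')$ codebook. By the law of large numbers, all but a vanishing fraction of the blocks are matched.

Receiver $j$ adds the outputs of each matched pair, and the quantized cross gains cancel. The direct gain is $\zeta_j\sim\mathcal{CN}(0,2g_{jj})$, because the matching ignores the diagonal. The remaining cross gains are the sum $e_j+e'_j$ of the two quantization errors. Treating their contribution as noise achieves
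$$R_j\ge\frac12\,\mathbb E\log\frac{P'|\zeta_j|^2}{2+P'\|e_j+e'_j\|^2}.$$
Now use $\mathbb E\log|\zeta_j|^2\ge\log(2g_{jj})-1$, $\mathbb E\|e_j+e'_j\|^2\le4\,\mathbb E\|e_j\|^2$, (20) and Jensen's inequality. The average rate is at least $\frac12\log P'-c$. ∎

## References

[1] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, vol. 52, no. 11, 2006.

[2] M. Kountouris and J. G. Andrews, "Downlink SDMA with limited feedback in interference-limited wireless networks," arXiv:1103.0561, 2011.

[3] I. Bergel, Y. Perets, and S. Shamai, "Uplink downlink rate balancing in cooperating cellular networks," arXiv:1505.07206, 2015.

[4] P. de Kerret and D. Gesbert, "Spatial CSIT allocation policies for network MIMO channels," *IEEE Trans. Inf. Theory*, vol. 60, no. 7, 2014.

[5] A. Bayesteh and A. K. Khandani, "How much feedback is required in MIMO broadcast channels?" arXiv:cs/0703143, 2007.

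[6] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541, 2014.

[7] A. Lozano, R. W. Heath Jr., and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, 2013.

[8] G. Villacrés and T. Koch, "Wireless networks of bounded capacity," arXiv:1507.00131, 2015.

[9] G. Villacrés, T. Koch, and G. Vazquez-Vilar, "Fundamental limits of noncoherent massive random access networks," arXiv:2509.21300, 2025.

[10] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, vol. 44, no. 4, 1998.

[11] K. J. Falconer, "Hausdorff dimension and the exceptional set of projections," *Mathematika*, vol. 29, 1982.

[12] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, vol. 49, no. 7, 2003.

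[13] U. Erez, S. Shamai, and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, vol. 51, no. 11, 2005.

[14] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, vol. 58, no. 10, 2012.
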